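\documentclass{appolb}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\begin{document}
\title{{\bf Pole content of the $\sigma(500)$ at varying $m_\pi$: \\
a bound from crossing symmetry and positivity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The virtual-state poles of the isoscalar $\pi\pi$ $S$-wave are constrained at
any pion mass for which the $\sigma(500)$ is unbound, without a model for this
meson. Crossing symmetry, dispersion relations, and positivity give an upper
bound on the wave below threshold, in which all dispersive integrals run over
total cross sections. It follows that a virtual state at $s\leq3.2\,m_\pi^2$
forces the number of virtual states to be odd, provided that
$-\frac52m_\pi a_0^2+\epsilon<\frac12$. Here $\epsilon$ is an explicit
integral to which the isoscalar $S$-wave does not contribute. If the $\sigma$
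reaches the real axis under these conditions, a third pole is already present
while the $\sigma$ is still complex. With estimated values for the cross
sections, the two-pole trajectory of a recent coupled-channel model is excluded
unless $m_\pi a_0^2\leq-0.15$ at $m_\pi=262$~MeV, where lattice QCD gives about
$-0.12$. A sum rule yields a similar criterion at the mass where binding sets
in.
\end{abstract}

\section{Introduction: two \boldmath$\sigma$ poles or three}
Lattice QCD (LQCD) finds the $\sigma(500)$ to be a broad resonance at
$m_\pi=239$~MeV and a bound state at 330~MeV \cite{Rodas23a,Rodas23b}. In the
usual account of this transition, the pole and its mirror image meet on the
real axis below threshold and turn into two virtual states, one of which then
becomes bound. I shall call that meeting the \emph{landing} of the $\sigma$.
This picture was obtained in unitarised chiral perturbation theory
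\cite{Hanhart08,Albaladejo12}, and by G.~Rupp in a coupled-channel quark-meson
model \cite{Rupp24a,Rupp24b}. In the latter, the $\sigma$ lands at
$m_\pi=261.57$~MeV with a mass of 460--463~MeV, and it binds at
$m_\pi\approx292$~MeV. Two real poles are reported at all pion masses beyond
the landing.

These amplitudes are not exactly crossing symmetric, and the importance of that
has been disputed \cite{BR23,Gao22}. Cao \emph{et al.}\ \cite{Cao23} solved the
Roy equations \cite{Roy71} at 391~MeV. They argued that the exchange of a
\emph{bound} $\sigma$ generates an additional virtual state. A dispersive
analysis of LQCD data at 283~MeV \cite{Rodas23b} found no real isoscalar Adler
zero, as well as a poorly determined third pole. Lyu \emph{et al.}\
\cite{Lyu24} explained that such a pole appears when the Adler zero passes
through $s=0$. They saw this happen before binding in an $N/D$ version of the
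$O(N)$ model and gave a reason for that order, while noting that the general
argument guarantees the pole only for a bound $\sigma$. More recent numerical
work includes Roy solutions for $m_\pi\leq240$~MeV \cite{Colangelo26} and a
bootstrap study at several quark masses \cite{Evans26}.

The present paper gives a model-independent criterion for the third pole when
the $\sigma$ is \emph{unbound}, to my knowledge the first one. It needs no
isoscalar $S$-wave phase shifts and no truncation of the partial-wave series.
Where it applies, it places the birth of the third pole before the landing,
which is stronger than before binding. The method follows the tradition of
Martin's inequalities \cite{Martin67,Auberson70}.

I set $m_\pi=1$, so that $s+t+u=4$. With $A(s,t,u)=A(s,u,t)$, the isospin
amplitudes are
\begin{gather*}
T^0=3A(s,t,u)+A(t,s,u)+A(u,t,s)\,,\\
T^{1}=A(t,s,u)-A(u,t,s)\,,\qquad T^{2}=A(t,s,u)+A(u,t,s)\,.
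\end{gather*}
They are normalised as $T^I(s,t)=\sum_\ell(2\ell+1)f^I_\ell(s)
P_\ell\bigl(1+\frac{2t}{s-4}\bigr)$, with $S^I_\ell=1+2ivf^I_\ell$ and
$v=\sqrt{1-4/s}$. I write $f=f^0_0$, $S=S^0_0$, $a_0^2=f_0^2(4)$, and
\begin{equation}
D_I(x)={\rm Im}\,T^I(x,0)=\frac{x\,v(x)}{32\pi}\,\sigma^I_{\rm tot}(x)\,.
\end{equation}
Suppose there are no $\pi\pi$ bound states. I use the following standard
properties \cite{JinMartin64,Martin66}.
\begin{enumerate}
\item At fixed momentum transfer in $[0,4)$, the amplitudes obey twice
subtracted dispersion relations, and the partial-wave series of their
absorptive parts converge.
\item Above threshold, $0\leq{\rm Im}f^I_\ell\leq1/v$, and the scattering is
elastic near threshold.
\end{enumerate}
I also assume normal threshold behaviour, so that $f$ is continuous on $[0,4]$
and analytic inside this interval. The bounds are derived in Sec.~\ref{poles},
and numerical input enters only in Sec.~\ref{compare}.

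\section{Virtual-state poles as a function of \boldmath$m_\pi$}
\label{poles}
On the second sheet the amplitude equals $f/S$. So the virtual states are the
zeros of
\begin{equation}
S(s)=1-2\sqrt{\frac{4-s}{s}}\;f(s)\,,\qquad 0<s<4\,,
\label{Sgap}
\end{equation}
which I count with multiplicity. Since $S(4)=1$, and $S\to\mp\infty$ as
$s\to0$ for $f(0)\gtrless0$, we have
\begin{equation}
\mbox{number of virtual states}=
\begin{cases}\mbox{odd}&\mbox{if }f(0)>0\,,\\
\mbox{even}&\mbox{if }f(0)<0\,.\end{cases}
\label{parity}
\end{equation}
This observation is known \cite{Zhou05,Lyu24}. At the physical pion mass,
$f(0)<0$ because of the Adler zero. The task is therefore to bound $f(0)$ from
below.

For $x>4$ and $0\leq s<4$, define
\begin{equation}
L_s(x)=\frac{1}{4-s}\ln\frac{x}{x-4+s}\,,\qquad
\Lambda(s,x)=(s+2)L_0-2L_s\,.
\end{equation}

\begin{theorem}
For every $0<s<4$,
\begin{equation}
(s+2)f(0)-2f(s)-\tfrac52\,s\,a_0^2\;\geq\;
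\frac1\pi\int_4^\infty\!dx\sum_{I=0}^2F_I(s,x)\,D_I(x)\,,
\label{master}
\end{equation}
where the kernels, all $O(x^{-3})$ at large $x$, are
\begin{align}
F_0&=\frac23\Bigl(\Lambda-\frac sx\Bigr)-\frac{2s}{x(x-s)}\,,\nonumber\\
F_1&=2\Lambda-\frac{2s}{x-4}\Bigl(4L_s+1-\frac5x\Bigr)\,,\label{kernels}\\
F_2&=\frac{10}3\Lambda-\frac{5s}2\Bigl(\frac1{x-4}+\frac1{3x}\Bigr)\,.\nonumber
\end{align}
\end{theorem}

\begin{proof}
At fixed $s$, the cuts of $A(s,t,u)$ in $t$ and $u$ both describe $\pi^+\pi^0$
scattering. Their absorptive part is
$W(x,s)=\frac12\,{\rm Im}\,[T^1(x,s)+T^2(x,s)]$, which contains no isoscalar
wave. The symmetry in $t$ and $u$ leaves a single subtraction function, which I
take to be $\psi(s)=A(s,0,4-s)$. Thus
\begin{equation}
A(s,t,u)=\psi(s)+\frac1\pi\int_4^\infty\!dx\;W(x,s)\,R(x;t,u)\,,
\label{fixeds}
\end{equation}
with
\begin{align*}
R&=\frac1{x-t}+\frac1{x-u}-\frac1x-\frac1{x-t-u}\\
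 &=-\frac{tu\,(2x-t-u)}{x(x-t-u)(x-t)(x-u)}\,.
\end{align*}
On the triangle $s,t,u\geq0$ we have $R\leq0$. For $z\geq1$, the Legendre
polynomials satisfy $P_\ell(z)\geq1$ for all $\ell$ and $P_\ell(z)\geq z$ for
$\ell\geq1$. As $T^1$ contains only odd waves, positivity gives
\begin{equation}
W(x,s)\geq\hat W(x,s)\equiv\frac12\Bigl[D_2(x)+
\Bigl(1+\frac{2s}{x-4}\Bigr)D_1(x)\Bigr]\,.
\end{equation}
Let $\hat A$ be the right-hand side of Eq.~(\ref{fixeds}) with $W$ replaced by
$\hat W$. Then $A\leq\hat A$ on the triangle. Equality holds on all three
edges, because $R=0$ for $tu=0$ and $W=\hat W$ for $s=0$.

Next, $\psi$ is a forward amplitude:
\[
\psi(s)=\tfrac13\bigl[T^0-T^2\bigr](s,0)
       =\tfrac12\bigl[T^2-T^1\bigr](4-s,0)\,.
\]
Its dispersion relation reads
\begin{equation}
\psi(s)\doteq\frac1\pi\int_4^\infty\!dx\,
\Bigl[\frac{D_0-D_2}{3(x-s)}+\frac{D_2-D_1}{2(x-4+s)}\Bigr]\,.
\label{forward}
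\end{equation}
Here $\doteq$ means equality up to a term $\alpha+\beta s$, with the two
subtractions understood under the integral. Now $\hat W$ is linear in $s$, and
$\hat W(x,4-x)=\frac12(D_2-D_1)$. Hence the terms with denominator $x-4+s$ in
$\hat A$ combine into a constant, and
\begin{equation}
\hat A\doteq\frac1\pi\int_4^\infty\!dx\,\Bigl\{\frac{D_0-D_2}{3(x-s)}
+\hat W(x,s)\Bigl[\frac1{x-t}+\frac1{x-u}\Bigr]\Bigr\}\,.
\label{Ahat}
\end{equation}

The wave $f(s)$ is the average of $3A(s,t,u)+2A(t,s,u)$ over
$0\leq t\leq4-s$. Let $\hat f$ be the same average of $\hat A$. The
coefficients 3 and 2 are positive, and for $s=0$ only edges of the triangle are
involved. Therefore
\begin{equation}
f(s)\leq\hat f(s)\,,\qquad f(0)=\hat f(0)\,,\qquad a_0^2=2\hat A(0,0,4)\,.
\label{three}
\end{equation}
The average of $1/(x-t)$ is $L_s$. So Eq.~(\ref{Ahat}) gives the following
coefficients of $D_I(x)/\pi$ in the integrands:
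\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccc}
 & I=0 & I=1 & I=2\\ \hline
\hat f(s) & \frac1{x-s}+\frac23L_s &
2\bigl(1+\frac{2s}{x-4}\bigr)L_s+\frac3{x-4} & \frac{10}3L_s\\
a_0^2 & \frac2{3x} & \frac1x+\frac1{x-4} & \frac1{3x}+\frac1{x-4}
\end{array}
\]
A term $\alpha+\beta s$ in $\hat A$ adds $5\alpha+2\beta(s+2)$ to $\hat f$ and
$2\alpha$ to $a_0^2$. It thus drops out of
$(s+2)\hat f(0)-2\hat f(s)-\frac52sa_0^2$. Forming this combination of the
table entries gives the kernels (\ref{kernels}), and Eq.~(\ref{three}) then
gives the inequality.
\end{proof}

If only $S$- and $P$-waves had imaginary parts, Eq.~(\ref{master}) would be an
equality and would follow from the Roy equations. The theorem shows that, once
the higher waves are counted in the total cross sections, all that remains of
the driving terms has one sign.

The isoscalar $S$-wave can now be removed from the right-hand side. Expanding
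in $1/x$, we find $\Lambda=\sum_{n\geq0}\lambda_nx^{-n-1}$ and
$F_0=\sum_{n\geq2}c_nx^{-n-1}$, with
\begin{equation}
\lambda_n(s)=\frac{(s+2)\,4^n-2(4-s)^n}{n+1}\,,\qquad
c_n(s)=\tfrac23\lambda_n(s)-2s^n\,.
\end{equation}
For each $s<4$, only finitely many $c_n$ are negative. Put
$c_n^-=\max(-c_n,0)$ and $C(s,x)=\sum_nc_n^-x^{-n-1}$, and define
\begin{align}
\gamma(s)&=\frac1{\pi s}\sum_{n\geq2}\frac{c_n^-(s)}{n\binom{2n}{n}}\,,\qquad
B(s)=\frac1{\sqrt{s(4-s)}}-\gamma(s)\,,\\
\epsilon(s)&=\frac1{\pi s}\int_4^\infty\!dx\,
\bigl[\,C\,(D_0-{\rm Im}f)-F_1D_1-F_2D_2\,\bigr]\,.
\label{eps}
\end{align}
The function $B$ is purely kinematical, and $D_0-{\rm Im}f$ contains only waves
with $\ell\geq2$.

\begin{theorem}
Let $S(s)\leq0$ at some $0<s<4$, as is the case at a virtual state. Then
\begin{equation}
f(0)\;\geq\;\frac{s}{s+2}\,\Bigl[B(s)+\tfrac52a_0^2-\epsilon(s)\Bigr]\,.
\label{bound}
\end{equation}
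In particular, the number of virtual states is odd if
\begin{equation}
-\tfrac52a_0^2+\epsilon(s)<B(s)\,.
\label{crit}
\end{equation}
One has $B(s)\geq\frac12$ for all $s\leq16/5$. Moreover, $\gamma$ and $C$
vanish precisely when $s\leq32/11$, and then Eq.~(\ref{crit}) involves only
$I=1$ and $I=2$ scattering.
\end{theorem}

\begin{proof}
By Eq.~(\ref{Sgap}), $S(s)\leq0$ means that $2f(s)\geq s/\sqrt{s(4-s)}$.
Furthermore, $F_0\geq-C$ and ${\rm Im}f\leq1/v$ give
\[
F_0D_0\geq-\frac Cv-C\,(D_0-{\rm Im}f)\,.
\]
The substitution $z=4/x$ shows that
$\int_4^\infty dx/(v\,x^{n+1})=1/\bigl[n\binom{2n}n\bigr]$. Inserting these
relations in Eq.~(\ref{master}) proves Eq.~(\ref{bound}), and the parity
follows from Eq.~(\ref{parity}).

The condition $c_n\geq0$ reads
\[
(s+2)\,4^n-2(4-s)^n\geq3(n+1)\,s^n\,.
\]
Under $n\to n+1$, the left side grows by a factor of at least 4 and the right
side by the factor $s(n+2)/(n+1)$. So $c_n\geq0$ implies $c_{n+1}\geq0$ when
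$s\leq3$ and $n\geq2$, and also when $s\leq16/5$ and $n\geq3$. Since
$c_2=s(64-22s)/9$, all $c_n$ are non-negative if and only if $s\leq32/11$. In
that range, $B=1/\sqrt{s(4-s)}\geq\frac12$.

Each $c_n$ is concave in $s$ and vanishes at $s=0$. Hence $c_n/s$ decreases,
and $\gamma$ is non-decreasing. At $s=16/5$,
\[
(c_2,\ldots,c_6)\approx-(2.276,\;10.24,\;32.33,\;79.52,\;119.04)\,,
\qquad c_7>0\,.
\]
With the denominators 12, 60, 280, 1260, and 5544, this gives
$\gamma(16/5)<0.056$. On $[32/11,16/5]$ we have $1/\sqrt{s(4-s)}>0.561$, and so
$B>\frac12$ there as well.
\end{proof}

\begin{corollary}
Let $f(0)$ depend continuously on $m_\pi$ and be negative at some mass $m_0$.
Suppose the $\sigma$ stays complex until it lands at $m_L>m_0$, that no state
is bound up to $m_L$, and that Eq.~(\ref{crit}) holds at the landing point.
Then there is a mass $m_A$, with $m_0<m_A<m_L$, such that:
\begin{itemize}
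\item for $m_A<m_\pi<m_L$, a virtual state coexists with the complex $\sigma$;
\item at $m_\pi=m_L$, there are at least three virtual states, counted with
multiplicity.
\end{itemize}
\end{corollary}

\begin{proof}
At $m_L$, the function $S$ has a zero of order at least two, and Theorem~2
gives $f(0)>0$. The number of zeros is then odd, hence at least three. Let
$m_A$ be the largest mass below $m_L$ at which $f(0)=0$. Between $m_A$ and
$m_L$ we have $f(0)>0$, so Eq.~(\ref{parity}) supplies a virtual state.
\end{proof}

For $m_A<m_\pi\leq m_L$ and a positive isoscalar scattering length, $f$ has the
same sign at $s=0$ and $s=4$. So the single Adler zero of current algebra is
also lost before the landing.

Theorem~2 is useful when a virtual state lies well below threshold. A second
criterion needs no such knowledge, at the price of one more assumption. Define
the positive kernels
\begin{equation}
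K(x)=2L_0-\frac2x\,,\qquad Q(x)=\frac1x+\frac1{x-4}-2L_0\,.
\end{equation}

\begin{theorem}
Suppose that one subtraction suffices for $\psi$, as expected from the absence
of Pomeron exchange in this amplitude. Then
\begin{equation}
f(0)=\tfrac52a_0^2+\frac1{6\pi}\int_4^\infty\!\!dx\,
\bigl[K\,(2D_0+3D_1-5D_2)-3Q\,(D_1+5D_2)\bigr]\,.
\label{sumrule}
\end{equation}
This also holds at the binding mass, where $f$ has an integrable singularity at
threshold. Suppose that at this mass the wave is elastic for $4<x<9$, with
$|k\cot\delta_0^0|\leq k^2$, where $k^2=x/4-1$. Then
\begin{equation}
f(0)>0.60+\tfrac52a_0^2+\eta\,,
\label{bind}
\end{equation}
where $\eta$ is the integral term of Eq.~(\ref{sumrule}) without the isoscalar
$S$-wave below $x=9$.
\end{theorem}

\begin{proof}
Subtract Eq.~(\ref{forward}) once at $s=0$, where $\psi=a_0^2/2$, and average
over $0<s<4$. This gives
\[
\bar\psi=\frac{a_0^2}2+\frac1\pi\int_4^\infty\!dx\,
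\Bigl[\frac K6\,(D_0-D_2)+\frac{K+2Q}4\,(D_1-D_2)\Bigr]\,.
\]
At $s=0$ the average of $R$ is $-Q$, so Eq.~(\ref{fixeds}) yields
\[
f(0)=3\psi(0)+2\bar\psi-\frac3{2\pi}\int_4^\infty\!dx\;Q\,(D_1+D_2)\,.
\]
Together these are Eq.~(\ref{sumrule}). Both steps allow an inverse square-root
singularity of $\psi$ at $s=4$.

The condition on the phase shift is equivalent to $\sin^2\delta_0^0\geq4/x$.
With $v$ as integration variable, the contribution omitted from $\eta$ is
therefore at least
\[
\frac4{3\pi}\int_0^{\sqrt5/3}\!dv\,\Bigl[\frac{-\ln v^2}{1-v^2}-1\Bigr]\,.
\]
Over $0<v<1$ the integral equals $\pi^2/4-1$. The integrand is
$\sum_{n\geq1}(1-v^2)^n/(n+1)$, which is below $0.73\,(1-v^2)$ for
$v>\sqrt5/3$. So that range contributes less than $0.044$, and
$\frac4{3\pi}(\pi^2/4-1.044)>0.60$.
\end{proof}

Equation~(\ref{sumrule}) is related to Olsson's sum rule \cite{Olsson67} and to
the once-subtracted Roy-like equations \cite{GKPY11}. Its use here is that it
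does not contain $a_0^0$, which diverges at binding. In the effective-range
approximation, the condition on $\delta_0^0$ means $|r_0|\leq2/m_\pi$, or about
1.2--1.4~fm.

\section{Comparison with the coupled-channel model and lattice QCD}
\label{compare}
To apply the theorems one needs the $I=1$ and $I=2$ interactions at unphysical
pion masses. The following values are physical input, and the conclusions of
this section are conditional on them.

LQCD gives $a_0^2\approx-0.146$ at 293~MeV and $-0.206$ at 352~MeV
\cite{NPLQCD08}, while the physical value is $-0.044$ \cite{CGL01}. Linear
interpolation in $m_\pi^2$ gives $-0.12$ at 262~MeV and $-0.18$ at 330~MeV.
Note that Ref.~\cite{Rodas23a} finds a sizeable parametrisation dependence when
$a_0^2$ is extracted from its own spectra.

The $I=1$ channel below about 1.3~GeV is represented by a narrow $\rho$, with
$D_1=\frac1{16}g^2(x-4)\,\delta(x-m_\rho^2)$. Reference~\cite{Rodas23a} gives
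$m_\rho\approx805$~MeV and $g=5.56$ at $m_\pi=283$~MeV, and
$m_\rho^2=6.15\,m_\pi^2$ and $g=5.66$ at 330~MeV. For the remaining cross
sections I assume $\sigma^2_{\rm tot}\leq8$~mb below about 1.3~GeV, and
$\sigma^I_{\rm tot}\leq25$~mb on average above. These caps are modelled on the
physical pion mass. The first is generous near threshold, where the kernel is
largest and $\sigma^2_{\rm tot}=8\pi(a_0^2)^2$ is only 2--3~mb.

Consider now the landing point of Refs.~\cite{Rupp24a,Rupp24b}, which lies in
the interval $3.09<s<3.15$. At $s=3.15$ the negative coefficients are
\[
(c_2,\ldots,c_5)\approx-(1.855,\;7.783,\;21.26,\;34.42)\,,
\]
so $\gamma<0.0392$. Since $1/\sqrt{s(4-s)}>0.5963$, we get $B>0.557$ throughout
the interval.

For the $I=2$ term, $\Lambda/s$ decreases with $s$ by concavity, and its value
at $s=4$ gives $-F_2/s\leq\frac52Q$. As $\int_4^\infty Q\,v\,x\,dx=\pi^2/2$, a
cross section bounded by $\bar\sigma$ contributes at most $5\bar\sigma/128$ to
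$\epsilon$. At this pion mass the unit of cross section is 5.69~mb. For the
$\rho$ I take the unfavourable values $m_\rho^2=9$ (785~MeV) and $g=5.8$, where
$-F_1/s\approx0.033$. The resulting upper estimates are listed in
Table~\ref{tab}.

\begin{table}[!ht]
\centering
\caption{Contributions to $\epsilon$ at $m_\pi=261.57$~MeV and
$s\approx3.1$.}
\label{tab}
\begin{tabular}{lc}
\hline
$\rho$ meson & 0.110\\
$I=1$, $x>25$ & 0.008\\
$I=2$, 8~mb at all energies & 0.055\\
$I=2$, excess for $x>25$ & 0.006\\
$I=0$, $\ell\geq2$: $f_2(1270)$ and $x>25$ & 0.002\\ \hline
Total & 0.181\\ \hline
\end{tabular}
\end{table}

Equation~(\ref{bound}) then becomes
\begin{equation}
f(0)\geq\frac s{s+2}\,\bigl(0.376+\tfrac52a_0^2\bigr)\,.
\end{equation}
The right-hand side is positive for $a_0^2>-0.15$, and it is about 0.046 for
$a_0^2=-0.12$. At the latter value, $\epsilon$ would have to exceed the total
in Table~\ref{tab} by more than 40\% to allow $f(0)\leq0$. So with this input,
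no crossing-symmetric amplitude has just the two virtual states reported at the
model's landing point. Either the $\sigma$ does not land there, or a third pole
is already present. In the second case, the Adler zero found at 239~MeV
\cite{Rodas23b} puts $m_A$ between 239 and 262~MeV.

Turning to Theorem~3, LQCD places the binding mass between 283 and 330~MeV
\cite{Rodas23a}. I take the less favourable value of 330~MeV, where the unit of
cross section is 3.58~mb. The $\rho$ contributes $+0.067$ to $\eta$. Using
$K+Q=4/[x(x-4)]$, the $I=2$ contribution from $x<16$ is at least
\[
-\frac{\bar\sigma}{32\pi^2}\Bigl[\frac{20}3\,{\rm arccosh}\,2
+\frac{5\pi^2}6\Bigr]\approx-0.12\,.
\]
The $Q$ term from $x>16$ is at least $-0.03$. The remaining isoscalar term
below $x=16$ is positive. So is the $K$ term above $x=16$, if the $\pi^+\pi^-$
cross section there exceeds the $\pi^+\pi^+$ one on average, as Regge $\rho$
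exchange implies. Hence $\eta>-0.09$, and $f(0)>0$ for $a_0^2>-0.20$. Under the
stated condition on $\delta_0^0$, and by continuity in $m_\pi$, the number of
virtual states just before binding is then odd, wherever the $\sigma$ may land.
This supports the third pole of Ref.~\cite{Rodas23b} being genuine.

In conclusion, crossing symmetry ties the pole content of the $\sigma$ to
channels without quark-disconnected diagrams. The bounds do not determine the
pole positions, nor do they show that the $\sigma$ lands at all in QCD. In
fact, an odd count leaves room for a single virtual state that moves from $s=0$
up to threshold while the $\sigma$ pair stays complex. The rapid fall of the
width to zero expected in Ref.~\cite{Rupp24a} is thus not settled by the
observation of binding alone. A lattice ensemble near $m_\pi=260$~MeV with
precise $I=1$ and $I=2$ phase shifts would replace most of Table~\ref{tab} by
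measured values. Fits to the isoscalar wave at such a mass should leave the
sign of $f(0)$ free and allow for three poles.

\end{document}
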